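\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Hc}{\mathrm H^c}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title[A short proof of the symmetric $T1$ theorem]{A short proof of the operator-valued $T1$ theorem for symmetric CZOs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $T1$ theorem of Hong, Liu and Mei for Calder\'on-Zygmund operators with operator-valued kernels and $(T1)^*=T^*1$. The $L_2$ estimate comes from comparing $T$ with multiplication by $T1$ on a single dyadic grid, and it needs only orthogonality and the scalar Doob inequality. The Hardy space estimates follow by interpolation.
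\end{abstract}

\maketitle

\section{Introduction}

The $T1$ criterion of David and Journ\'e \cite{DaJo84} does not survive the passage from scalar to operator-valued kernels. The obstruction is the dyadic paraproduct $\pi_b$. Its norm on $L_2(\R;\mathbb C^d)$ can grow like $\log d$ even when the matrix-valued symbol $b$ is bounded by $1$, see \cite{NPTV02,Mei06}. For this reason the general theorem of Hyt\"onen and Weis \cite{HW06} asks more of $T1$ and $T^*1$ than bounded mean oscillation.

Blasco and Pott \cite{BlPo08} showed that the sum $\pi_b+(\pi_{b^*})^*$ is nevertheless bounded if $b$ has bounded mean oscillation in operator norm. Hong, Liu and Mei \cite{HLM20} built on this to obtain a $T1$ theorem for Calder\'on-Zygmund operators (CZOs) with $(T1)^*=T^*1$. The purpose of this note is to give a short proof of their theorem.

\bigskip

We first fix the setting. Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, for example $\mathcal B(\ell_2)$, and write $\|\cdot\|$ for its norm. Equip $\A=L_\infty(\R^n)\overline\otimes\M$ with the trace $\varphi=\int\tau$. We write $\|\cdot\|_p$ for the norm of $L_p(\A)$, $p'$ for the conjugate index, $|a|^2=a^*a$ and $\ip gf=\varphi(g^*f)$. We consider $\M$-valued kernels with
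\begin{equation}\label{size}
\|K(x,y)\|\lesssim|x-y|^{-n},\qquad x\ne y.
\end{equation}
A kernel is \emph{standard} if moreover, for some $\alpha\in(0,1]$ and all $|x-y|\ge2|x-x'|$,
\begin{equation}\label{smooth}
\|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{n+\alpha}}.
\end{equation}
It is \emph{perfect dyadic} \cite{AHMTT02} if instead the left side of \eqref{smooth} vanishes whenever $x,x'$ lie in a dyadic cube that does not contain $y$.

Let $\D$ be the standard dyadic grid. A \emph{step function} is a finite linear combination of indicators of cubes in $\D$. A CZO with kernel $K$ is given by an $\M$-valued sesquilinear form $\langle u,Tv\rangle$ on scalar step functions such that
$$\langle1_I,T1_J\rangle=\int_I\int_JK(x,y)\,dy\,dx\qquad\text{for disjoint }I,J\in\D.$$
It is called \emph{continuous} if $K$ is standard, and \emph{perfect dyadic} if $K$ is. A \emph{test function} is a step function whose coefficients are elements of $\M$ with support of finite trace. The operator acts on test functions from the left:
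\begin{equation}\label{left}
\ip{u\otimes s}{T(v\otimes t)}=\tau\big(s^*\langle u,Tv\rangle t\big).
\end{equation}
Boundedness of $T$ means that this form satisfies the corresponding estimate, and hence extends by density.

The adjoint is defined by $\langle u,T^*v\rangle=\langle v,Tu\rangle^*$ and has kernel $K(y,x)^*$. We write $T1=b$ if
$$\lim_{r\to\infty}\langle h,T1_{[-2^r,2^r)^n}\rangle=\int\bar h\,b$$
for every scalar step function $h$ of mean zero supported in a dyadic cube. Finally, with $b_I$ the average of $b$ over $I$, the space $\BMO(\R^n;\M)$ is defined by
$$\sup_I\frac1{|I|}\int_I\|b(x)-b_I\|^2\,dx<\infty,$$
where $I$ runs over all cubes. Restricting to $I\in\D$ gives $\BMO(\A,\Sigma_\A)$. The column Hardy spaces are recalled in Sections 2 and 3.

\bigskip

Here are the two theorems of \cite{HLM20}. The first concerns the dyadic model, and the second is the main result.

\begin{theorem}\label{thm:perfect}
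Suppose that a perfect dyadic CZO $T$ on $\R$ satisfies
\begin{gather}
\text{Symmetric condition: }\ (T1)^*=T^*1;\label{sym}\\
\text{BMO condition: }\ T1\in\BMO(\A,\Sigma_\A);\\
\text{WBP condition: }\ \sup_{I\in\D}|I|^{-1}\|\langle1_I,T1_I\rangle\|<\infty.\label{wbp}
\end{gather}
Then $T$ extends to a bounded operator on $L_2(\A)$, and also
\begin{itemize}
\item from $L_p(\A)$ to $\Hc_p(\A,\Sigma_\A)$ for $2<p<\infty$;
\item from $\Hc_p(\A,\Sigma_\A)$ to $L_p(\A)$ for $1<p<2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:general}
Suppose that a continuous CZO $T$ on $\R^n$ satisfies \eqref{sym}, \eqref{wbp} and
\begin{equation}
\text{BMO condition: }\ T1\in\BMO(\R^n;\M).
\end{equation}
Then $T$ extends to a bounded operator on $L_2(\A)$, and also
\begin{itemize}
\item from $L_p(\A)$ to $\Hc_p(\R^n;\M)$ for $2<p<\infty$;
\item from $\Hc_p(\R^n;\M)$ to $L_p(\A)$ for $1<p<2$.
\end{itemize}
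\end{theorem}

The original proof of Theorem \ref{thm:general} averages over random dyadic grids and sorts the good cubes into compatible families. It treats the paraproducts by Bourgain's vector-valued $H^1$-BMO duality \cite{Bou86}, and reaches $p\neq2$ through an atomic decomposition. Hyt\"onen \cite{Hyt20} later extended the $L_2$ estimate to $L_p$ spaces with values in a UMD space, under $R$-boundedness assumptions. His proof uses the same duality, projective tensor products, and the dyadic representation theorem of \cite{HaHy16}.

We use none of these tools. Put $b=T1$, expand $f$ and $g$ in dyadic martingale differences, and write
\begin{equation}\label{split}
\ip g{Tf}=\sum_k\ip{d_kg}{Td_kf}+\sum_{j\ne k}\ip{d_jg}{(T-b)d_kf}+\sum_{j\ne k}\ip{d_jg}{b\,d_kf}.
\end{equation}
The first sum is diagonal and is easily bounded. The symmetric condition says that $T-b$ and its adjoint both annihilate constants. Since a step function is hardly changed by a translation much shorter than its steps, the terms of the second sum decay geometrically in $|j-k|$. The third sum is handled by one summation by parts, after the averages of $b$ have been replaced by a sequence that rarely jumps. For $p\ne2$ we rely, as does \cite{HLM20}, on the interpolation theory of the column Hardy spaces \cite{Mei07}.

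Several ingredients have classical sources. Lemma \ref{lem:approx} is an operator-valued form of Garnett's decomposition of dyadic BMO, see \cite{GaJo82,Lai14,HyRo14}. We prove it by telescoping, and use it in place of the duality argument in \cite{BlPo08,HLM20,Hyt20}. The coefficient bound in Lemma \ref{lem:rep} is Figiel's \cite{Fig90}, and subtracting the value of the function at the base point is the device of Coifman and Meyer \cite{CoMe86}. Scalar CZOs were analysed on a fixed grid in \cite{CJS89,AuYa09}. The endpoint estimate in Section 3.3 is standard, and appears in dual form in \cite{HLMP14}.

\bigskip

Section 2 bounds the third sum in \eqref{split} and deduces Theorem \ref{thm:perfect}. Theorem \ref{thm:general} is proved in Section 3, which does not depend on Sections 2.2 and 2.3. Implicit constants depend only on $n$, $\alpha$, $p$ and the constants in the hypotheses.

\section{The perfect dyadic case: proof of Theorem \ref{thm:perfect}}

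Let $\D_k$ consist of the dyadic cubes of side $2^{-k}$, let $\E_k$ be the corresponding conditional expectation, and write $f_k=\E_kf$. A function has \emph{level $k$} if it is constant on each cube of $\D_k$.

Fix test functions $f$ and $g$. Both theorems are invariant under dyadic dilations, so we may assume that $f$ and $g$ are supported in $[-1,1)^n$ and have level $N\geq1$. Put $d_0f=f_0$ and $d_kf=f_k-f_{k-1}$ for $1\le k\le N$. Then
$$f=\sum_{k=0}^Nd_kf,\qquad\|f\|_2^2=\sum_{k=0}^N\|d_kf\|_2^2.$$
In \eqref{split} the indices run from $0$ to $N$, so all sums are finite.

For either kind of CZO we have
\begin{equation}\label{entries}
\|\langle1_I,T1_J\rangle\|\lesssim|I|,\qquad I,J\in\D_k.
\end{equation}
For $I=J$ this is \eqref{wbp}. For $I\neq J$ it follows from \eqref{size}, since $\int_I\int_J|x-y|^{-n}\lesssim|I|$ even for adjacent cubes. As $f_0$ and $g_0$ live on $2^n$ unit cubes, we obtain
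\begin{equation}\label{top}
|\ip{g_0}{Tf_0}|\lesssim\|f_0\|_p\|g_0\|_{p'},\qquad1<p<\infty.
\end{equation}

\medskip
\noindent\textbf{Martingale Hardy spaces.} For $1<p<\infty$, the space $\Hc_p(\A,\Sigma_\A)$, written $\Hc_p$ in this section, is the completion of the test functions in the norm $\|(\sum_{k\in\Z}|f_k-f_{k-1}|^2)^{1/2}\|_p$. In particular $\Hc_2=L_2(\A)$. For $\xi_k\in\A$ we have $|\xi_kd_kf|^2\le\|\xi_k\|_\infty^2|d_kf|^2$, so H\"older's inequality for columns gives
\begin{equation}\label{holder}
\Big|\sum_{k=1}^N\ip{d_kg}{\xi_kd_kf}\Big|\le\max_k\|\xi_k\|_\infty\,\|f\|_{\Hc_p}\|g\|_{\Hc_{p'}}.
\end{equation}
Theorem \ref{thm:general} needs only the case $p=2$, which is the Cauchy-Schwarz inequality.

\subsection{Two auxiliary estimates}
Here $n$ is arbitrary, and $b$ is any $\M$-valued function with
$$\beta:=\sup_{I\in\D}\frac1{|I|}\int_I\|b(x)-b_I\|\,dx<\infty.$$
Both BMO conditions imply this. We follow the martingale $(b_k)$ by a sequence $(c_k)$ that moves only when it has fallen too far behind. Put $c_0=b_0$ and, pointwise for $k\ge1$,
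$$c_k=\begin{cases}c_{k-1}&\text{if }\|b_k-c_{k-1}\|\le2\beta,\\ b_k&\text{otherwise.}\end{cases}$$
Then $c_k$ has level $k$. Since $\|b_k-b_{k-1}\|\le2^n\beta$, we have
\begin{equation}\label{close}
\|b_k-c_k\|\le2\beta,\qquad\delta_k:=\|c_k-c_{k-1}\|\le\|b_k-c_{k-1}\|\le(2^n+2)\beta.
\end{equation}

\begin{lemma}\label{lem:approx}
For $1\le j\le N$ we have $\E_j\sum_{k=j}^N\delta_k\le(2^n+8)\beta$.
\end{lemma}

\begin{proof}
We claim that
$$\delta_k\le2\,\E_k\big(\|b-c_{k-1}\|-\|b-c_k\|\big).$$
On a cube of $\D_k$ where $c_k=c_{k-1}$, both sides vanish. On any other cube of $\D_k$ we have $c_k=b_k$ and $\delta_k>2\beta$. There $\E_k\|b-c_{k-1}\|\ge\|b_k-c_{k-1}\|=\delta_k$, while $\E_k\|b-c_k\|\le\beta<\delta_k/2$. This proves the claim.

Apply $\E_j$ and sum over $j<k\le N$. The right side telescopes, so
$$\E_j\sum_{k=j+1}^N\delta_k\le2\,\E_j\|b-c_j\|\le2(\beta+2\beta).$$
The remaining term $\delta_j$ is bounded in \eqref{close}.
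\end{proof}

Denote the third sum in \eqref{split} by $\Lambda_b(g,f)=\sum_{j\ne k}\ip{d_jg}{b\,d_kf}$.

\begin{proposition}\label{prop:lambda}
For $1<p<\infty$,
$$|\Lambda_b(g,f)|\lesssim\beta\big(\|f\|_p\|g\|_{p'}+\|f\|_{\Hc_p}\|g\|_{\Hc_{p'}}\big).$$
In particular, $|\Lambda_b(g,f)|\lesssim\beta\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proof}
Since $d_kf$ and $d_kg$ have level $k$,
$$\Lambda_b(g,f)=\ip g{b_Nf}-\sum_{k=0}^N\ip{d_kg}{b_kd_kf}.$$
Since $c_{k-1}$ has level $k-1$, orthogonality gives
$$\ip{g_k}{c_kf_k}-\ip{g_{k-1}}{c_{k-1}f_{k-1}}=\ip{g_k}{(c_k-c_{k-1})f_k}+\ip{d_kg}{c_{k-1}d_kf}.$$
Summing over $1\le k\le N$ and using $c_0=b_0$, we get
\begin{align*}
\Lambda_b(g,f)={}&\ip g{(b_N-c_N)f}-\sum_{k=1}^N\ip{d_kg}{(b_k-c_{k-1})d_kf}\\
&+\sum_{k=1}^N\ip{g_k}{(c_k-c_{k-1})f_k}.
\end{align*}
The first two terms are bounded by \eqref{close}, H\"older's inequality and \eqref{holder}.

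For the last term we use the usual proof of Carleson's embedding theorem. Let $W_0=0$ and
$$W_k(x)=\max_{1\le j\le k}\|f_j(x)\|_{L_p(\M)}\|g_j(x)\|_{L_{p'}(\M)}.$$
These scalar functions increase with $k$, and $W_k$ has level $k$. By Lemma \ref{lem:approx}, the last term has modulus at most
$$\int\sum_{k=1}^N\delta_kW_k=\sum_{j=1}^N\int(W_j-W_{j-1})\,\E_j\sum_{k=j}^N\delta_k\lesssim\beta\int W_N.$$
Finally, $\int W_N\le pp'\|f\|_p\|g\|_{p'}$ by H\"older's inequality and Doob's inequality for the scalar functions $\|f(\cdot)\|_{L_p(\M)}$ and $\|g(\cdot)\|_{L_{p'}(\M)}$.
\end{proof}

\subsection{Representation in the perfect dyadic case}
Let $n=1$, and let $h_I$ be the $L_2$-normalized Haar function of $I\in\D$.

\begin{lemma}\label{lem:perfect}
Let $T$ be perfect dyadic, with $T1=b$ and $T^*1=b^*$. Then, with $\xi_k=\sum_{I\in\D_{k-1}}\langle h_I,Th_I\rangle1_I$,
$$\ip g{Tf}=\ip{g_0}{Tf_0}+\sum_{k=1}^N\ip{d_kg}{\xi_kd_kf}+\Lambda_b(g,f).$$
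\end{lemma}

\begin{proof}
For $y\notin I$ the function $K(\cdot,y)$ is constant on $I$. Thus $\langle h_I,Tv\rangle=0$ whenever the scalar step function $v$ vanishes on $I$. This identifies the terms with $k\ge1$ in the first sum of \eqref{split}. It also shows that $\langle h_I,Tv\rangle=\int h_Ibv$ whenever $v$ is constant on $I$. Hence the terms with $j>k$ in the second sum vanish. The same argument for $T^*$ removes those with $j<k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:perfect}}
By \eqref{entries}, the $\xi_k$ in Lemma \ref{lem:perfect} are uniformly bounded. Therefore \eqref{top}, \eqref{holder} and Proposition \ref{prop:lambda} give
$$|\ip g{Tf}|\lesssim\|f\|_p\|g\|_{p'}+\|f\|_{\Hc_p}\|g\|_{\Hc_{p'}},\qquad1<p<\infty.$$
This settles $p=2$. By Pisier and Xu \cite{PiXu97}, the dual of $\Hc_q$ is $\Hc_{q'}$ for $1<q<\infty$, and $\|u\|_{\Hc_q}\lesssim\|u\|_q$ for $q\ge2$, with the reverse inequality for $q\le2$. So the right side above is $\lesssim\|f\|_p\|g\|_{\Hc_{p'}}$ if $p>2$, and $\lesssim\|f\|_{\Hc_p}\|g\|_{p'}$ if $p<2$. The theorem follows by duality.\qed

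\section{The continuous case: proof of Theorem \ref{thm:general}}

From now on $T$ is as in Theorem \ref{thm:general} and $b=T1$. We keep the notation of Section 2. The second sum in \eqref{split} no longer vanishes, and we estimate it using the following observation.

\subsection{Translations of step functions}

\begin{lemma}\label{lem:shift}
If $u$ is a test function of level $k$ and $z\in\R^n$, then
$$\|u(\cdot+z)-u\|_2\lesssim(2^k|z|)^{\alpha/2}\|u\|_2.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of $x$ for which $x$ and $x+z$ lie in different cubes of $\D_k$. This set is $2^{-k}\Z^n$-periodic. Both $S$ and $S+z$ fill the same proportion $\theta\le\min(1,2^k\sum_i|z_i|)$ of every cube of $\D_k$. Since $u(\cdot+z)=u$ outside $S$,
$$\|u(\cdot+z)-u\|_2\le\|u1_{S+z}\|_2+\|u1_S\|_2=2\theta^{1/2}\|u\|_2\le2\theta^{\alpha/2}\|u\|_2.\qedhere$$
\end{proof}

\subsection{Representation in the continuous case}

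\begin{lemma}\label{lem:rep}
For each $j\ge1$ there are $a_m\in\A$, $m\in\Z^n$, with
$$\|a_m\|_\infty\lesssim(1+|m|)^{-n-\alpha},\qquad\sum_ma_m=b_j-b_{j-1},$$
such that every test function $u$ of level $j$ satisfies
\begin{equation}\label{rep}
\ip{d_jg}{Tu}=\sum_m\ip{d_jg}{a_m\,u(\cdot+2^{-j}m)}.
\end{equation}
\end{lemma}

\begin{proof}
For $I\in\D_j$ with parent $\hat I$, put $\psi_I=|I|^{-1}1_I-|\hat I|^{-1}1_{\hat I}$, and define
$$a_m=\langle\psi_I,T1_{I+2^{-j}m}\rangle\quad\text{on }I.$$
Since $\E_{j-1}d_jg=0$, we have $d_jg=\sum_{I\in\D_j}|I|\,\psi_I\otimes(d_jg)_I$. Inserting this and $u=\sum_{J\in\D_j}1_J\otimes u_J$ into \eqref{left} gives \eqref{rep}.

By \eqref{entries}, $\|a_m\|_\infty\lesssim1$ for all $m$. Let $|m|\ge5\sqrt n$ and fix $x_0\in I$. Then $|x_0-y|\ge2|x_0-x|$ for $x\in\hat I$ and $y\in I+2^{-j}m$. As $\psi_I$ has mean zero and $\int|\psi_I|\le2$, condition \eqref{smooth} gives, on $I$,
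$$\|a_m\|=\Big\|\int_{\hat I}\int_{I+2^{-j}m}\psi_I(x)\big(K(x,y)-K(x_0,y)\big)\,dy\,dx\Big\|\lesssim|m|^{-n-\alpha}.$$
Thus $\sum_ma_m$ converges absolutely. By the definition of $T1$, its value on $I$ is $\int\psi_Ib=b_I-b_{\hat I}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We start with the $L_2$ estimate.

\medskip
\noindent\textbf{The diagonal terms.} Formula \eqref{rep} with $j=k$ for $k\ge1$, and \eqref{top} for $k=0$, give
\begin{equation}\label{diag}
|\ip{d_kg}{Td_kf}|\lesssim\|d_kg\|_2\|d_kf\|_2.
\end{equation}

\medskip
\noindent\textbf{The off-diagonal terms.} Let $j>k$ and $u=d_kf$. Since $u$ has level $j-1$,
$$\ip{d_jg}{bu}=\ip{d_jg}{(b_j-b_{j-1})u}=\sum_m\ip{d_jg}{a_mu}.$$
Subtracting this from \eqref{rep} yields
$$\ip{d_jg}{(T-b)u}=\sum_m\ip{d_jg}{a_m\big(u(\cdot+2^{-j}m)-u\big)}.$$
Now apply Lemma \ref{lem:shift}. Since $\sum_m(1+|m|)^{-n-\alpha}|m|^{\alpha/2}<\infty$, we obtain
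\begin{equation}\label{off}
|\ip{d_jg}{(T-b)d_kf}|\lesssim2^{-\alpha|j-k|/2}\|d_jg\|_2\|d_kf\|_2.
\end{equation}
By \eqref{sym} we have $T^*1=b^*$, so the same argument applies to $T^*-b^*$. It proves \eqref{off} for $j<k$.

Insert \eqref{diag}, \eqref{off} and Proposition \ref{prop:lambda} into \eqref{split}. By Young's convolution inequality on $\Z$,
$$|\ip g{Tf}|\lesssim\sum_{j,k}2^{-\alpha|j-k|/2}\|d_jg\|_2\|d_kf\|_2+\beta\|f\|_2\|g\|_2\lesssim\|f\|_2\|g\|_2.$$
Thus $T$ is bounded on $L_2(\A)$. Let $C$ be its norm.

\medskip
\noindent\textbf{The case $p\ne2$.} Let $P_t$ be the Poisson semigroup and $\nabla$ the gradient in $\R^{n+1}_+$. For $1<p<\infty$, the space $\Hc_p(\R^n;\M)$, written $\Hc_p$ from now on, is the completion of the test functions in the norm
$$\Big\|\Big(\int_0^\infty\!\!\int_{|y|<t}|\nabla P_tF(\cdot+y)|^2\,\frac{dy\,dt}{t^{n-1}}\Big)^{1/2}\Big\|_p.$$
The column BMO norm is
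$$\|F\|_{\BMO^c}=\sup_{Q\text{ cube}}\Big\|\frac1{|Q|}\int_Q|F-F_Q|^2\Big\|^{1/2}.$$
We use one theorem about these spaces, due to Mei \cite[Chapter 6]{Mei07} (see also \cite{XXX16}). For the complex interpolation method, and with equivalent norms,
\begin{equation}\label{mei}
\big(\BMO^c,L_2(\A)\big)_{2/p}=\Hc_p,\qquad2<p<\infty.
\end{equation}

We claim that
\begin{equation}\label{endpoint}
\|Tf\|_{\BMO^c}\lesssim\|f\|_\infty,\qquad f\in L_2(\A)\cap\A.
\end{equation}
By \eqref{left}, $T$ commutes with right multiplication by any $a\in\M$. Hence $\|(Th)a\|_2\le C\|ha\|_2$ for all $h\in L_2(\A)$ and $a\in\M$. This is equivalent to the operator inequality
$$\int|Th|^2\le C^2\int|h|^2.$$
Let $\|f\|_\infty\le1$, let $Q$ be a cube with centre $z$, and let $B$ be the ball with centre $z$ and radius $\operatorname{diam}Q$. Put $F=T(f1_B)$ and $G=T(f1_{B^c})$. In the operator order,
$$\int_Q|F-F_Q|^2\le\int_Q|F|^2\le C^2|B|\lesssim|Q|.$$
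For almost every $x\in Q$ we have $G(x)=\int_{B^c}K(x,y)f(y)\,dy$. Indeed, this formula holds for test functions supported in $B^c$, and it extends by density because $\int_Q\int_{B^c}\|K\|^2<\infty$. By \eqref{smooth}, almost everywhere on $Q$,
$$\|G-G_Q\|\le2\sup_{x\in Q}\int_{B^c}\|K(x,y)-K(z,y)\|\,dy\lesssim1.$$
These two bounds prove \eqref{endpoint}.

The space $(\A,L_2(\A))_{2/p}=L_p(\A)$ does not change if $\A$ is replaced by the norm closure of $L_2(\A)\cap\A$, see \cite[Theorem 4.2.2]{BeLo76}. So the $L_2$ bound, \eqref{endpoint} and \eqref{mei} show that $T$ maps $L_p(\A)$ boundedly into $\Hc_p$ for $2<p<\infty$. The same holds for $T^*$, which satisfies the same hypotheses.

Finally, let $1<p<2$, and let $f,g$ be test functions. By Plancherel's theorem, the pairing $\ip hf$ on $L_2(\A)$ is a constant multiple of the polarization of the squared $\Hc_2$ norm. H\"older's inequality for columns therefore gives $|\ip hf|\lesssim\|h\|_{\Hc_{p'}}\|f\|_{\Hc_p}$. Taking $h=T^*g$, we get
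$$|\ip g{Tf}|=|\ip{T^*g}f|\lesssim\|T^*g\|_{\Hc_{p'}}\|f\|_{\Hc_p}\lesssim\|g\|_{p'}\|f\|_{\Hc_p}.$$
Hence $T$ maps $\Hc_p$ boundedly into $L_p(\A)$.\qed

\begin{thebibliography}{AHMTT02}

\bibitem[AHMTT02]{AHMTT02} P. Auscher, S. Hofmann, C. Muscalu, T. Tao, C. Thiele, Carleson measures, trees, extrapolation, and $T(b)$ theorems, Publ. Mat. 46 (2002), 257-325.

\bibitem[AuYa09]{AuYa09} P. Auscher, Q. X. Yang, BCR algorithm and the $T(b)$ theorem, Publ. Mat. 53 (2009), 179-196.

\bibitem[BeLo76]{BeLo76} J. Bergh, J. L\"ofstr\"om, Interpolation Spaces. An Introduction, Springer, 1976.

\bibitem[BlPo08]{BlPo08} O. Blasco, S. Pott, Embeddings between operator-valued dyadic BMO spaces, Illinois J. Math. 52 (2008), 799-814.

\bibitem[Bou86]{Bou86} J. Bourgain, Vector-valued singular integrals and the $H^1$-BMO duality, in Probability Theory and Harmonic Analysis, Marcel Dekker, 1986, 1-19.

\bibitem[CJS89]{CJS89} R. Coifman, P. Jones, S. Semmes, Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves, J. Amer. Math. Soc. 2 (1989), 553-564.

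\bibitem[CoMe86]{CoMe86} R. Coifman, Y. Meyer, A simple proof of a theorem by G. David and J.-L. Journ\'e on singular integral operators, in Probability Theory and Harmonic Analysis, Marcel Dekker, 1986, 61-65.

\bibitem[DaJo84]{DaJo84} G. David, J.-L. Journ\'e, A boundedness criterion for generalized Calder\'on-Zygmund operators, Ann. of Math. 120 (1984), 371-397.

\bibitem[Fig90]{Fig90} T. Figiel, Singular integral operators: a martingale approach, in Geometry of Banach Spaces, London Math. Soc. Lecture Note Ser. 158, Cambridge Univ. Press, 1990.

\bibitem[GaJo82]{GaJo82} J. Garnett, P. Jones, BMO from dyadic BMO, Pacific J. Math. 99 (1982), 351-371.

\bibitem[HaHy16]{HaHy16} T. H\"anninen, T. Hyt\"onen, Operator-valued dyadic shifts and the $T(1)$ theorem, Monatsh. Math. 180 (2016), 213-253.

\bibitem[HLM20]{HLM20} G. Hong, H. Liu, T. Mei, An operator-valued $T1$ theory for symmetric CZOs, J. Funct. Anal. 278 (2020); arXiv:1907.10791.

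\bibitem[HLMP14]{HLMP14} G. Hong, L. D. L\'opez-S\'anchez, J. M. Martell, J. Parcet, Calder\'on-Zygmund operators associated to matrix-valued kernels, Int. Math. Res. Not. (2014), 1221-1252.

\bibitem[Hyt20]{Hyt20} T. Hyt\"onen, An operator-valued $T(1)$ theorem for symmetric singular integrals in UMD spaces, arXiv:2008.04143.

\bibitem[HyRo14]{HyRo14} T. Hyt\"onen, A. Ros\'en, Bounded variation approximation of $L_p$ dyadic martingales and solutions to elliptic equations, arXiv:1405.2153.

\bibitem[HW06]{HW06} T. Hyt\"onen, L. Weis, A $T1$ theorem for integral transformations with operator-valued kernel, J. Reine Angew. Math. 599 (2006), 155-200.

\bibitem[Lai14]{Lai14} J. Lai, A note on martingale Hardy spaces, arXiv:1411.5407.

\bibitem[Mei06]{Mei06} T. Mei, Notes on matrix valued paraproducts, Indiana Univ. Math. J. 55 (2006), 747-760.

\bibitem[Mei07]{Mei07} T. Mei, Operator valued Hardy spaces, Mem. Amer. Math. Soc. 188 (2007).

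\bibitem[NPTV02]{NPTV02} F. Nazarov, G. Pisier, S. Treil, A. Volberg, Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts, J. Reine Angew. Math. 542 (2002), 147-171.

\bibitem[PiXu97]{PiXu97} G. Pisier, Q. Xu, Non-commutative martingale inequalities, Comm. Math. Phys. 189 (1997), 667-698.

\bibitem[XXX16]{XXX16} R. Xia, X. Xiong, Q. Xu, Characterizations of operator-valued Hardy spaces and applications to harmonic analysis on quantum tori, Adv. Math. 291 (2016), 183-227.

\end{thebibliography}
\end{document}
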